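\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\lo}{\underline{m}}
\newcommand{\hi}{\overline{m}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\textbf{Gambling in Stripes:\\ Strategic Experimentation with Several Risky Arms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the Bolton--Harris game of strategic experimentation with two or more risky arms and an arbitrarily weak background signal. The arms may be correlated, and a safe arm is optional. Beliefs are multidimensional, agents control their variance, and the Bellman equation of a symmetric equilibrium is not elliptic. We prove that a symmetric Markov perfect equilibrium nevertheless always exists, and we determine the closure of the set of \emph{well-behaved} symmetric equilibrium payoffs. When every arm is risky, the best Markov equilibria miss the first best by at most a constant times the intensity of the background signal. As that signal vanishes, the worst payoff tends to the value of a planner who pays $N$ times the true cost of exploration, where $N$ is the number of agents.
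\end{abstract}

\section{Introduction}
This paper studies agents who face the same multi-armed bandit and learn from one another's results. Since Bolton and Harris (1999), the theory of such games has dealt almost entirely with one risky arm and one safe arm. In their model the symmetric Markov equilibrium is unique, and free-riding makes it inefficient. What happens when there are several risky arms? Does a Markov equilibrium exist? If so, how much of the gain from cooperation can it deliver?

In our model (Section \ref{sec:model}), $N\ge2$ agents divide their time among $K\ge2$ risky arms and, possibly, a safe arm. Each risky arm is good or bad, and the joint prior is any distribution with full support. Payoffs are Brownian and public. As in Bolton and Harris (2000) and Keller and Rady (2020), there is also a free background signal, whose intensity $\eps>0$ can be as small as we like.

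Our main result is that a symmetric \emph{Markov perfect equilibrium (MPE)} exists for all values of the parameters (Proposition \ref{prop:exist}). To our knowledge this was open even for two agents and two independent arms. We also find all payoffs of well-behaved symmetric MPEs, up to uniform approximation: they are the functions that satisfy a pair of elliptic inequalities (Proposition \ref{prop:set}).

Our equilibria resemble those in the contest model of Liu (2023). There an agent takes a risky move exactly when the gain from its mean plus the gain from its variance is positive, and the second gain is the curvature of his value function. Liu obtains equilibria by pasting a convex piece, where the follower gambles, to a concave piece, where the leader can be made to play safe. In our game, convex and concave pieces alternate at a small scale (Section \ref{sec:MPE}). A ripple of tiny height changes payoffs very little, but it changes curvature by any amount we choose. Agents then pull a tempting arm where the ripple is convex and shun it where the ripple is concave.

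We then ask how good and how bad equilibria can be when every arm is risky (Section \ref{sec:welfare}). Some symmetric MPE comes within $\eps(K-1)\Delta$ of the first best at every belief, where $\Delta$ is the range of the mean payoffs (Proposition \ref{prop:best}). As $\eps\to0$, equilibrium payoffs fill the interval between the values of two planners (Proposition \ref{prop:limit}). Both uniqueness and inefficiency therefore depend on the safe arm being exactly safe.

\paragraph{Related Literature} The games with one risky arm include Bolton and Harris (1999, 2000), Keller, Rady and Cripps (2005) and Keller and Rady (2010); H\"orner and Skrzypacz (2017) survey the field. Keller and Rady (2020) allow multidimensional beliefs, with one risky arm and no discounting. They point out that their argument breaks down with more than one risky arm. Br\^anzei and Peres (2021) list several risky arms among their open questions, in a model with private payoffs that we do not treat.

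The closest model is that of Klein (2013). It has two risky arms with exponential payoffs, and an efficient MPE when the stakes are high. The arms are perfectly negatively correlated, so the belief is one-dimensional. Klein and Rady (2011) give each agent his own risky arm, with negative correlation across agents. H\"orner, Klein and Rady (2022) overcome free-riding with one risky arm by dropping the Markov restriction. Our equilibria keep that restriction and use neither memory nor public randomization.

The general existence results that we know for stochastic differential games do not cover our game. Borkar and Ghosh (1992) require a variance that players cannot control. Harris (1993) and Anderson and Cabral (2007) allow control of the variance, but in one dimension.

Technically, we use the Baire category method for differential inclusions (Cellina 1980; Dacorogna and Marcellini 1997), in the form based on continuity points of Baire-one maps (Kirchheim 2003; De Lellis and Sz\'ekelyhidi 2009). H\"ollig (1983) and Zhang (2006) used fine oscillations to solve forward--backward diffusion equations, which share our loss of ellipticity. The new difficulty is that our relaxed solutions need not be $C^2$, and must satisfy an exact equation on part of the state space. We handle this with an auxiliary equation whose solution tracks a prescribed ripple (Lemma \ref{lem:track}).

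\medskip
Section \ref{sec:model} describes the game. Section \ref{sec:MPE} establishes existence and characterizes payoffs, and Section \ref{sec:welfare} treats the best and worst equilibria. Section \ref{sec:concl} discusses what remains open. The proofs are collected in Appendix \ref{app}.

\section{Model}\label{sec:model}
Time is continuous, and $N\ge2$ agents discount at rate $r>0$. Each risky arm $k\in\{1,\dots,K\}$, $K\ge2$, has an unknown type $\theta_k\in\{0,1\}$ and mean payoff $\mu_k^{\theta_k}$, with $\mu_k^1>\mu_k^0$. The vector $\theta$ has a common prior $\pi$ with full support. There may also be a safe arm $0$, which pays $s$. Let $\K$ be the set of all arms.

Each agent splits one unit of time among the arms. A share $a$ spent on risky arm $k$ yields $a\mu_k^{\theta_k}dt+\sqrt a\,\sigma_k\,dB$, where $\sigma_k>0$ and the noises are independent across agents and arms. Actions and payoffs are public. For each risky arm, everyone also sees an independent signal of the same form with $a=\eps>0$.

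Put $\rho_k=(\mu_k^1-\mu_k^0)/\sigma_k$. Let $x_k$ be $\sqrt{2r}/\rho_k$ times the log-likelihood ratio of all observations on arm $k$. The posterior is proportional to $\pi(\theta)\exp(\sum_k\theta_k\rho_kx_k/\sqrt{2r})$, so the state $x\in\R^K$ is a one-to-one parametrization of the belief. Write $p_k(x)$ for the probability that arm $k$ is good, $m_k(x)$ for its expected payoff, and $m_0=s$. If $n_k$ is $\eps$ plus the total time spent on arm $k$, standard filtering gives
\begin{equation}\label{eq:sde}
dx_k=r\,n_k\,\beta_k(x)\,dt+\sqrt{2r\,n_k}\,dW_k,\qquad \beta_k=\rho_k\sqrt{2/r}\,\bigl(p_k-\tfrac12\bigr),
\end{equation}
with independent Wiener processes $W_k$. The generator is $r\sum_kn_kL_k$, where
\[L_k=\partial_{kk}+\beta_k\partial_k,\qquad L_0=0 .\]
The functions $m_k$ and $\beta_k$ are bounded and Lipschitz. We write $m=(m_1,\dots,m_K)$ and $Lv=(L_1v,\dots,L_Kv)$.

A \emph{Markov strategy} is a Borel map $\kappa$ from $\R^K$ to the simplex over $\K$. A \emph{play} from $x$ against $\kappa$ is a weak solution of \eqref{eq:sde} started at $x$ with
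\[n_k=\eps+(N-1)\kappa_k(x_t)+a_{k,t},\]
where $a_t$ is any progressively measurable allocation of the remaining agent. It gives him
\[\mathbb E\int_0^\infty re^{-rt}\sum_{k\in\K}a_{k,t}\,m_k(x_t)\,dt .\]
The play \emph{conforms} if $a_t=\kappa(x_t)$.

\begin{Def}[Equilibrium]
The strategy $\kappa$ is a \emph{symmetric MPE with payoff $v$} if, from every $x$, a conforming play exists, every conforming play gives $v(x)$, and no play gives more.
\end{Def}

This definition does not rely on any selection among weak solutions, and it allows history-dependent deviations.

Let $\hi$ be the largest mean payoff of any arm in any state, and let $\Delta$ be the largest minus the smallest. Let $\lo=s$ if there is a safe arm, and $\lo=\min_k\mu_k^0$ otherwise. Every equilibrium payoff takes values in $J=[\lo,\hi]$.

\section{Equilibria with Several Risky Arms}\label{sec:MPE}
\subsection{The Bellman Equation}
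When the others use $\kappa$, an agent's Bellman equation is
\begin{equation}\label{eq:bell}
v=\max_{k\in\K}\{m_k+L_kv\}+\sum_{j=1}^K\bigl(\eps+(N-1)\kappa_j\bigr)L_jv .
\end{equation}
He pulls an arm with the highest \emph{score} $y_k=m_k+L_kv$, which is its mean plus a curvature term. Let $\W$ be the set of bounded continuous functions that lie in $W^{2,p}_{\rm loc}(\R^K)$ for some $p>K$. Following Liu's terminology, a symmetric MPE is \emph{well-behaved} if $v\in\W$ and, almost everywhere, \eqref{eq:bell} holds and $\kappa$ uses only arms with the highest score.

For a score vector $y\in\R^K$, put $y_0=s$ and define
\begin{gather*}
I(y)=\operatorname*{arg\,max}_{k\in\K}y_k,\qquad G_k(x,y)=Ny_k-(N-1)m_k(x)+\eps\sum_{j=1}^K\bigl(y_j-m_j(x)\bigr),\\
G(x,y)=\operatorname{conv}\{G_k(x,y):k\in I(y)\}.
\end{gather*}
Then $G$ is a compact interval with closed graph. A well-behaved payoff satisfies
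\begin{equation}\label{eq:incl}
v(x)\in G\bigl(x,m(x)+Lv(x)\bigr)\quad\text{for almost every }x .
\end{equation}

\begin{Lem}[Verification]\label{lem:verify}
Every $v\in\W$ that satisfies \eqref{eq:incl} is the payoff of a well-behaved symmetric MPE.
\end{Lem}

The obstacle to solving \eqref{eq:incl} is that $G$ is not increasing in $y$. Suppose that $m_1>m_2$ and that $y_1$ rises past $y_2$. All agents switch to arm 1, and $G$ \emph{falls} by $(N-1)(m_1-m_2)$. So \eqref{eq:incl} is not elliptic, and the usual comparison and approximation arguments do not apply.

\subsection{Existence and the Set of Payoffs}
\begin{Prop}[Existence]\label{prop:exist}
For all $N\ge2$, $K\ge2$, $r>0$ and $\eps>0$, for every full-support prior, and with or without a safe arm, the game has a well-behaved symmetric MPE.
\end{Prop}

To describe the payoffs, we replace \eqref{eq:incl} by two monotone conditions. Vectors are compared componentwise.

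\begin{Def}[Relaxed solution]\label{def:relax}
A function $v\in\W$ with values in $J$ is a \emph{relaxed solution} if, for almost every $x$, there are score vectors $y'\le m(x)+Lv(x)\le y''$ with
\[\max G(x,y')\ \ge\ v(x)\ \ge\ \min G(x,y'').\]
\end{Def}

\begin{Prop}[Equilibrium payoffs]\label{prop:set}
In the uniform norm, the closure of the set of well-behaved symmetric MPE payoffs is exactly the set of relaxed solutions. Moreover, the relaxed solutions that are such payoffs contain a dense $G_\delta$ subset of all relaxed solutions.
\end{Prop}

\subsection{Convex and Concave Stripes}
The following informal picture explains these results. Take two risky arms with $m_1>m_2$, no safe arm, and negligible $\eps$. Put $\alpha_k=(v+(N-1)m_k)/N$, so that $\alpha_1>\alpha_2$. All agents pulling arm $k$ is consistent with \eqref{eq:incl} when $y_k=\alpha_k$ and this is the highest score. A planner, in contrast, explores arm 2 whenever $y_2=\alpha_2$ and $y_1<\alpha_1$. If $\alpha_2<y_1<\alpha_1$, each agent would rather free-ride and pull arm 1.

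Now add to $v$ a tiny ripple in the direction $x_1$. On its concave stripes, let it lower $y_1$ to $\alpha_2$, so that agents are willing to explore. On its convex stripes, let it raise $y_1$ to $\alpha_1$, so that they pull arm 1. The equation holds on both kinds of stripe. The coordinate $x_1$ moves slowly on the first kind and quickly on the second, so nearly all time is spent exploring. An agent who pulls arm 1 out of turn hastens the arrival of a stripe where nobody explores. The belief about the tempting arm thus does the work of a punishment.

The proof has three steps. First, we solve an elliptic equation that stays inside the relaxed set and tracks a given target. Second, we show that a suitable dense class of relaxed solutions can be rippled wherever \eqref{eq:incl} fails. Third, we use Baire's theorem to find relaxed solutions that leave no room for further ripples. These solve \eqref{eq:incl} exactly.

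\section{Best and Worst Equilibria}\label{sec:welfare}
In this section there is no safe arm. Put $y^*=\max_ky_k$, $m^*=\max_km_k$ and
\[\overline G=\max_k\Bigl\{G_k-\eps\sum_j(y_j-y_k)^+\Bigr\},\qquad \underline G=\min_k\bigl\{G_k+(N+\eps)(y^*-y_k)\bigr\}.\]
Let $V$ be the first best, that is, the highest average payoff that the agents can attain by cooperating.

\begin{Prop}[Near efficiency]\label{prop:best}\
\begin{enumerate}
\item The equations $v=\overline G(x,m+Lv)$ and $v=\underline G(x,m+Lv)$ have unique bounded viscosity solutions $\overline v$ and $\underline v$. These are the largest and the smallest relaxed solutions. At each $x$, the well-behaved symmetric MPE payoffs are dense in $[\underline v(x),\overline v(x)]$.
\item Some symmetric MPE has payoff at least $V(x)-\eps(K-1)\Delta$ at every $x$.
\end{enumerate}
\end{Prop}

The bound in part 2 does not depend on $N$, $r$, the prior or the noise levels.

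For $c\ge1$, let $U_c$ be the value of a planner who directs all $N$ agents, has no background signal, and receives $m^*-c(m^*-m_k)$ per unit of time on arm $k$. She is charged $c$ times the opportunity cost of exploration. Thus $U_1$ is the first best of the game without a background signal.

\begin{Prop}[Two planners]\label{prop:limit}\
\begin{enumerate}
\item As $\eps\to0$, $\overline v\to U_1$ and $\underline v\to U_N$ locally uniformly.
\item Let there be two independent arms, with $\mu_1^0=s-\zeta$, $\mu_1^1=s+\zeta$ and $\mu_2^0<s<\mu_2^1$ for some number $s$. If $\zeta>0$ is small, then $U_N\ne U_1$, and for all small $\eps$ there are infinitely many symmetric MPEs with distinct payoffs.
\end{enumerate}
\end{Prop}

The worst payoff reflects free-riding: an agent bears the whole cost of his own exploration but collects only one $N$th of the benefit. Part 2 concerns a small perturbation of the model of Bolton and Harris (1999). Slight doubt about the safe arm, together with a weak background signal, turns their single inefficient symmetric equilibrium into infinitely many. By Proposition \ref{prop:best}, some of these are almost efficient.

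\section{Conclusion}\label{sec:concl}
Brownian bandit games with several risky arms and a background signal have symmetric Markov equilibria, and a pair of elliptic inequalities describes their payoffs. When all arms are risky, fine alternation of convex and concave regions can remove almost all of the loss from free-riding.

Our results have limits. The proof needs $\eps>0$, and existence at $\eps=0$ remains open. We treat identical agents and binary types. The description of payoffs covers well-behaved symmetric MPEs, and we do not show that every symmetric MPE is well-behaved. Finally, the strategies come from a category argument and are only known to be measurable.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Anderson, A. and L. Cabral (2007). Go for broke or play it safe? Dynamic competition with choice of variance. \emph{RAND J. Econ.} 38, 593--609.

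Bolton, P. and C. Harris (1999). Strategic experimentation. \emph{Econometrica} 67, 349--374.

Bolton, P. and C. Harris (2000). Strategic experimentation: the undiscounted case. In \emph{Incentives, Organization, and Public Economics}. Oxford University Press.

Borkar, V. and M. Ghosh (1992). Stochastic differential games: occupation measure based approach. \emph{J. Optim. Theory Appl.} 73, 359--385.

Br\^anzei, S. and Y. Peres (2021). Multiplayer bandit learning, from competition to cooperation. \emph{COLT}; arXiv:1908.01135.

Caffarelli, L. (1989). Interior a priori estimates for solutions of fully non-linear equations. \emph{Ann. of Math.} 130, 189--213.

Calder\'on, A. and A. Zygmund (1961). Local properties of solutions of elliptic partial differential equations. \emph{Studia Math.} 20, 171--225.

Cellina, A. (1980). On the differential inclusion $x'\in[-1,+1]$. \emph{Atti Accad. Naz. Lincei} 69, 1--6.

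Crandall, M., H. Ishii and P.-L. Lions (1992). User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. AMS} 27, 1--67.

Dacorogna, B. and P. Marcellini (1997). General existence theorems for Hamilton--Jacobi equations in the scalar and vectorial cases. \emph{Acta Math.} 178, 1--37.

De Lellis, C. and L. Sz\'ekelyhidi (2009). The Euler equations as a differential inclusion. \emph{Ann. of Math.} 170, 1417--1436.

Fleming, W. and H. M. Soner (2006). \emph{Controlled Markov Processes and Viscosity Solutions}, 2nd ed. Springer.

Harris, C. (1993). Generalized solutions of stochastic differential games in one dimension. Discussion paper, Boston University.

H\"ollig, K. (1983). Existence of infinitely many solutions for a forward backward heat equation. \emph{Trans. AMS} 278, 299--316.

H\"orner, J., N. Klein and S. Rady (2022). Overcoming free-riding in bandit games. \emph{Rev. Econ. Stud.} 89; arXiv:1910.08953.

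H\"orner, J. and A. Skrzypacz (2017). Learning, experimentation and information design. In \emph{Advances in Economics and Econometrics}. Cambridge University Press.

Ishii, H. (1989). On uniqueness and existence of viscosity solutions of fully nonlinear second-order elliptic PDE's. \emph{Comm. Pure Appl. Math.} 42, 15--45.

Kechris, A. (1995). \emph{Classical Descriptive Set Theory}. Springer.

Keller, G. and S. Rady (2010). Strategic experimentation with Poisson bandits. \emph{Theor. Econ.} 5, 275--311.

Keller, G. and S. Rady (2020). Undiscounted bandit games. \emph{Games Econ. Behav.} 124; arXiv:1909.13323.

Keller, G., S. Rady and M. Cripps (2005). Strategic experimentation with exponential bandits. \emph{Econometrica} 73, 39--68.

Kirchheim, B. (2003). \emph{Rigidity and Geometry of Microstructures}. Lecture notes, MPI Leipzig.

Klein, N. (2013). Strategic learning in teams. \emph{Games Econ. Behav.} 82, 636--657.

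Klein, N. and S. Rady (2011). Negatively correlated bandits. \emph{Rev. Econ. Stud.} 78, 693--732.

Krylov, N. (1980). \emph{Controlled Diffusion Processes}. Springer.

Lions, P.-L. (1983). A remark on Bony maximum principle. \emph{Proc. AMS} 88, 503--508.

Liu, C. (2023). Hail Mary pass: contests with stochastic progress. arXiv:2305.07218.

\'Swi\k{e}ch, A. (1997). $W^{1,p}$-interior estimates for solutions of fully nonlinear, uniformly elliptic equations. \emph{Adv. Differential Equations} 2, 1005--1027.

Winter, N. (2009). $W^{2,p}$ and $W^{1,p}$-estimates at the boundary for solutions of fully nonlinear, uniformly elliptic equations. \emph{Z. Anal. Anwend.} 28, 129--164.

Zhang, K. (2006). Existence of infinitely many solutions for the one-dimensional Perona--Malik model. \emph{Calc. Var. PDE} 26, 171--199.
\par}

\appendix
\setcounter{Lem}{0}\renewcommand{\theLem}{A.\arabic{Lem}}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
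\section{Proofs}\label{app}
The letter $C$ denotes constants that depend only on the parameters of the game. We write $\|\cdot\|$ for the uniform norm and $\one=(1,\dots,1)\in\R^K$. Distances between score vectors are in the maximum norm. For a function $H(x,u,y)$, put $H[v]=H(x,v,m+Lv)$. Unless we say ``almost everywhere'', inequalities are meant in the viscosity sense: $H[v]\ge0$ (subsolution) is tested from above, and $H[v]\le0$ (supersolution) from below.

For $b\in\R^K$ let
\[\Phi(b)=N\max_{k\in\K}b_k+\eps\sum_{j=1}^Kb_j,\qquad\text{with }b_0=0.\]
The operator $\Phi(Lv)$ is uniformly elliptic, convex in $D^2v$ and Lipschitz in $Dv$. It does not depend on $x$ when $Dv=0$. We use the following published facts.

\begin{enumerate}
\item[(F1)] Let $H$ be Lipschitz and nondecreasing in $y$, with $H(\cdot,0,0)$ bounded and $H+\nu u$ nonincreasing in $u$ for some $\nu>0$. Let $f$ be bounded and continuous. Then $H[v]=f$ has a bounded continuous solution on $\R^K$, and bounded upper semicontinuous subsolutions lie below bounded lower semicontinuous supersolutions. For any continuous $H$ that is nondecreasing in $y$, viscosity inequalities pass to locally uniform limits and to half-relaxed limits (Ishii 1989; Crandall, Ishii and Lions 1992).
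\item[(F2)] If $v$ and $f$ are bounded and continuous and $\Phi(Lv)=f$, then for $K<p<\infty$ the $W^{2,p}$ norm of $v$ on every unit ball is at most $C_p(\|v\|+\|f\|)$ (Caffarelli 1989; with gradient terms, \'Swi\k{e}ch 1997 and Winter 2009).
\item[(F3)] A function $v\in\W$ has a second-order Taylor expansion at almost every point, given by its weak derivatives (Calder\'on and Zygmund 1961). If $H$ is continuous and nondecreasing in $y$, then $v$ satisfies $H[v]\ge0$, or $H[v]\le0$, in the viscosity sense if and only if it does so almost everywhere (Lions 1983).
\item[(F4)] A stochastic differential equation with bounded Borel coefficients and uniformly nondegenerate diffusion has a weak solution. An It\^o process with bounded coefficients and uniformly nondegenerate diffusion spends zero time in Lebesgue-null sets, and It\^o's formula holds along it for functions in $\W$ (Krylov 1980, Chapter 2).
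\item[(F5)] A pointwise limit of continuous maps from a complete metric space to a separable metric space is continuous on a dense $G_\delta$ set (Kechris 1995, Theorem 24.14).
\end{enumerate}

\subsection{Proofs for Section \ref{sec:MPE}}
\begin{proof}[Proof of Lemma \ref{lem:verify}]
Fix a Borel version of $y=m+Lv$. Where \eqref{eq:incl} holds, take the first arm in $I(y)$ that minimizes $G_k$ and the first that maximizes it. Let $\kappa$ mix them so that $\sum_k\kappa_kG_k=v$. On the remaining null set let $\kappa$ choose arm 1. Then $\kappa$ is Borel and \eqref{eq:bell} holds almost everywhere. Conforming plays exist by (F4).

In any play, (F4) shows that $e^{-rt}v(x_t)+\int_0^tre^{-r\tau}\sum_ka_{k,\tau}m_k(x_\tau)\,d\tau$ has drift
\[re^{-rt}\sum_{k\in\K}\bigl(a_{k,t}-\kappa_k(x_t)\bigr)y_k(x_t).\]
This is nonpositive, and it vanishes in a conforming play. The process is bounded, so it is a supermartingale in every play and a martingale in a conforming one. Let $t\to\infty$.
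\end{proof}

We now encode Definition \ref{def:relax} by two operators. For $u\in\R$, restricted to $u\ge s$ if there is a safe arm, put
\begin{align*}
Z(x,u)&=\{y:u\in G(x,y)\},\\
A(x,u)&=\{y:\ G_k(x,y')\ge u\text{ for some }y'\le y\text{ and }k\in I(y')\},\\
B(x,u)&=\{y:\ G_k(x,y')\le u\text{ for some }y'\ge y\text{ and }k\in I(y')\}.
\end{align*}
We call $(y',k)$ a \emph{witness}. The set $A$ is closed upward, $B$ is closed downward, $A\cup B=\R^K$, and $Z\subset A\cap B$.

Both $A$ and $B$ are topologically closed, because the best witness for each $k$ is explicit. For $A$ it is $y_j'=\min(y_j,y_k)$, available when $y_k\ge s$ if there is a safe arm. For $B$ and $k\ge1$, it raises $y_k$ to $\max_{j\in\K}y_j$. For $B$ and $k=0$, it is $y$ itself, available when $y\le s\one$.

Define
\[h^+(x,u,y)=\max\{\tau:y-\tau\one\in A(x,u)\},\qquad h^-(x,u,y)=\min\{\tau:y-\tau\one\in B(x,u)\}.\]
If there is a safe arm, set $h^\pm(x,u,y)=h^\pm(x,s,y)$ for $u<s$. For $u\in J$, we have $h^+\ge0$ if and only if $y\in A$, and $h^-\le0$ if and only if $y\in B$.

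\begin{Lem}\label{lem:h}
In (b), (d) and (e), let $u\in J$.
\begin{enumerate}
\item[(a)] The functions $h^\pm$ are Lipschitz, nondecreasing in $y$ and nonincreasing in $u$, and $0\le h^+-h^-\le C$.
\item[(b)] If $h^+\ge-1$, then $\Phi(y-m(x))\ge-C$. If $h^-\le1$, then $\Phi(y-m(x))\le C$.
\item[(c)] $h^-(x,\lo,m(x))\ge0\ge h^+(x,\hi,m(x))$.
\item[(d)] If $h^+=h^-=0$, then $y\in Z(x,u)$.
\item[(e)] Suppose that $h^-<0<h^+$ at $(x,u,y)$ and that $\dist(y,Z(x,u))>d>0$. Then there is $\eta\in[0,1]^K$ with $\max_k\eta_k=1$ such that $h^-<0<h^+$ at $(x,u,y+\tau\eta)$ for all $|\tau|\le d$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) and (b). For $k\in I(y)$ we have $|G_k(x,y)-\Phi(y)|\le C$. Hence $\Phi\ge u-C$ on $A$ and $\Phi\le u+C$ on $B$. Also, $\Phi$ is Lipschitz and increases at rate at least $K\eps$ in the direction $\one$. Since $A\cup B=\R^K$, it follows that $h^\pm$ are finite, that $0\le h^+-h^-\le C$, and that (b) holds. The monotonicity claims are immediate. Monotonicity and $h^\pm(x,u,y+\tau\one)=h^\pm(x,u,y)+\tau$ give the Lipschitz property in $y$.

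For the Lipschitz property in $(x,u)$, note that $G_k$ is Lipschitz in $x$, uniformly in $y$, and that $I(y)$ does not depend on $x$. So it suffices to show the following for each $\tau>0$: a witness can be moved by at most $\tau$ in each coordinate so that its value improves by at least $\min(\eps,1)\tau/2$.

Let $(y',k)$ be a witness for $B$. Lower every risky coordinate other than $k$ by $\tau$. There is at least one, as $K\ge2$. Arm $k$ stays in $I$, and $G_k$ falls by at least $\eps\tau$.

Let $(y',k)$ be a witness for $A$. There are three cases.
\begin{itemize}
\item If $k\ge1$, raise $y_k'$ by $\tau$. Then $G_k$ rises by $(N+\eps)\tau$.
\item If $k=0$ and some $y_j'\le s-\tau/2$, raise $y_j'$ by $\tau/2$. Then $G_0$ rises by $\eps\tau/2$.
\item Otherwise $k=0$ and all $y'_j\in(s-\tau/2,s]$. Since $G_0=s+\eps\sum_j(y_j'-m_j)\ge u\ge s$, some risky $j$ has $m_j\le y_j'\le s$. Raise $y_j'$ to $s+\tau/2$. Then $j\in I$, and $G_j$ exceeds the old value of $G_0$ by at least $N\tau/2$.
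\end{itemize}

(c) Let $\tau>0$ and $k\in I(y')$. If $y'\ge m+\tau\one$, then $G_k(x,y')>y_k'\ge\lo$. If $y'\le m-\tau\one$, then $G_k(x,y')<m_k\le\hi$. So $m+\tau\one\notin B(x,\lo)$ and $m-\tau\one\notin A(x,\hi)$.

(d) For $\tau>0$ we have $y+\tau\one\notin B$ and $y-\tau\one\notin A$. Hence $\min G(x,y+\tau\one)>u>\max G(x,y-\tau\one)$. Let $\tau\to0$ and use that $G$ is an interval with closed graph.

(e) Let $Q$ be an open cube centered at $y$, of radius greater than $d$, that misses $Z(x,u)$. It is covered by the disjoint open sets $\{\max G<u\}$ and $\{\min G>u\}$, so it lies in one of them.

Suppose that it lies in the first. Then $Q\subset B$, so $h^-<0$ on $Q$. As $h^+(x,u,y)>0$, there is a witness $(y',k)$ for $A$ with $y_j'<y_j$ for all $j$. It lies outside $Q$. Put $\eta=(y-y')/\max_j(y_j-y_j')$. For $|\tau|\le d$, every coordinate of $y+\tau\eta$ exceeds that of $y'$, so $h^+>0$ there. In the second case, argue in the same way with a witness for $B$ above $y$.
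\end{proof}

\begin{Lem}\label{lem:reg}
If $v$ is bounded and continuous and $-M\le\Phi(Lv)\le M$, then for $K<p<\infty$ the $W^{2,p}$ norm of $v$ on every unit ball is at most $C_p(\|v\|+M)$. In particular, $v$ is Lipschitz.
\end{Lem}

\begin{proof}
By (F1), the equation $\Phi(Lu_n)=n(u_n-v)$ has a bounded solution. The function $v+M/n$ is a supersolution and $v-M/n$ is a subsolution, so $\|u_n-v\|\le M/n$. The right-hand side is therefore bounded by $M$. Apply (F2) to $u_n$ and let $n\to\infty$.
\end{proof}

For $q\in[0,1]$ put $h_q=(1-q)h^-+qh^+$. For $q\in[0,\frac12]$, let $\X_q$ be the set of continuous $v:\R^K\to J$ with
\[h_{1-q}[v]\ge0\quad\text{and}\quad h_q[v]\le0 .\]
These sets grow as $q$ decreases, and they are closed in the uniform norm. By Lemma \ref{lem:h}(b), Lemma \ref{lem:reg} and (F3), $\X_0$ is exactly the set of relaxed solutions. If $q>0$ and $v\in\X_q$, then by Lemma \ref{lem:h}(d), at almost every $x$,
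\begin{equation}\label{eq:dich}
\text{either}\quad m+Lv\in Z(x,v)\qquad\text{or}\qquad h^-[v]<0<h^+[v].
\end{equation}

\begin{Lem}[Tracking]\label{lem:track}
Let $q\in[0,\frac12]$, and let $w:\R^K\to J$ be Lipschitz. There is $v'\in\X_q$ with the following properties.
\begin{enumerate}
\item[(a)] $h_q[v']\ge0$ on $\{v'>w\}$, and $h_{1-q}[v']\le0$ on $\{v'<w\}$.
\item[(b)] Let $\psi$ be bounded and continuous. If $\psi\ge w$ and $h_q[\psi]\le0$, then $v'\le\psi$. If $\psi\le w$ and $h_{1-q}[\psi]\ge0$, then $v'\ge\psi$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $q_n(x,u)$ equal $1-q$ for $u\le w(x)-1/n$, equal $q$ for $u\ge w(x)+1/n$, and be affine in $u$ in between. Put
\[H_n(x,u,y)=h_{q_n(x,u)}(x,u,y)-\frac{u-w(x)}n .\]
Since $q_n$ is nonincreasing in $u$ and $0\le h^+-h^-\le C$, the function $H_n$ satisfies the hypotheses of (F1). Let $u_n$ solve $H_n[u_n]=0$.

By Lemma \ref{lem:h}(c), the constants $\lo$ and $\hi$ are a subsolution and a supersolution. So $u_n$ takes values in $J$. In the first case of (b), $\psi+1/n$ is a supersolution, so $u_n\le\psi+1/n$. In the second case, $u_n\ge\psi-1/n$ for the symmetric reason.

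We have $h_{1-q}[u_n]\ge-\Delta/n$ and $h_q[u_n]\le\Delta/n$. By Lemmas \ref{lem:h}(b) and \ref{lem:reg}, the $u_n$ are uniformly Lipschitz for large $n$. A subsequence converges locally uniformly to some $v'\in\X_q$, which satisfies (b). On a compact subset of $\{v'>w\}$, we have $q_n(x,u_n(x))=q$ far along the subsequence. On a compact subset of $\{v'<w\}$, it eventually equals $1-q$. Passing to the limit gives (a).
\end{proof}

\begin{Lem}[Density]\label{lem:dense}
The union of the sets $\X_q$ with $q>0$ is dense in $\X_0$ in the uniform norm.
\end{Lem}

\begin{proof}
We claim that there is a constant $M\ge\hi$ such that, for $\delta\in(0,\frac12]$, $u\in J$ and $b\in\R^K$:
\begin{enumerate}
\item[(i)] if $m+b\in A(x,u)$ and $u^-=(1+\delta)u-M\delta\ge\lo$, then $h^+(x,u^-,m+(1+\delta)b)\ge\delta^2$;
\item[(ii)] if $m+b\in B(x,u)$ and $u^+=(1-\delta)u+M\delta$, then $h^-(x,u^+,m+(1-\delta)b)\le-\delta^2$.
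\end{enumerate}
By monotonicity we may assume that $y=m+b$ is itself a witness, with arm $k$. When there is a safe arm we use the identity
\begin{equation}\label{eq:id}
G_j(x,z)-G_0(x,z)=N(z_j-s)+(N-1)(s-m_j).
\end{equation}

For (i), put $y^\delta=(1+\delta)y-\delta m$ and $y_0^\delta=s$. Then $G_k(x,y^\delta)=(1+\delta)G_k(x,y)-\delta m_k$, and $y_k^\delta\ge y_j^\delta-\delta\Delta$ for all $j\in\K$. Form $z$ from $y^\delta$ by lowering coordinate $k$ by $\delta^2$, if $k$ is risky, and all other risky coordinates by $(\Delta+1)\delta$. Then $z\le y^\delta-\delta^2\one$ and $G_k(x,z)\ge(1+\delta)u-C\delta$. If $k\in I(z)$, we are done.

Otherwise there is a safe arm, $k\ge1$, and $z_k<s$, so that $0\in I(z)$. Here $y_k\ge s$ and
\[z_k-s=(1+\delta)(y_k-s)+\delta(s-m_k)-\delta^2<0,\]
so $s-m_k<\delta$. By \eqref{eq:id}, $G_0(x,z)\ge G_k(x,z)-(N-1)\delta$. Thus $(z,0)$ is the required witness.

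For (ii), put $z=(1-\delta)y+\delta m+\delta^2\one$. Then $G_k(x,z)\le(1-\delta)u+C\delta$. If $k\ge1$, raising $z_k$ by $\delta\Delta$ puts $k$ in $I$ and costs at most $C\delta$. If $k=0\in I(z)$, we are done.

In the remaining case, $k=0$ and some risky $j$ lies in $I(z)$. Since $y_j\le s$,
\[0\le z_j-s\le\delta^2-\delta(s-m_j).\]
So $s-m_j\le\delta$ and $z_j-s\le C\delta$. By \eqref{eq:id}, $G_j(x,z)\le G_0(x,z)+C\delta$, and $(z,j)$ is the required witness. The claim follows.

Now let $v\in\X_0$, and put
\[\psi^+=(1-\delta)v+M\delta,\qquad\psi^-=\max\{(1+\delta)v-M\delta,\ \lo\}.\]
Then $\psi^-\le v\le\psi^+$. Choose $q\in(0,\frac12]$ with $q\sup(h^+-h^-)\le\delta^2$. Applying (ii) to test functions gives $h_q[\psi^+]\le0$. Applying (i) where $\psi^->\lo$, and Lemma \ref{lem:h}(c) where $\psi^-=\lo$, gives $h_{1-q}[\psi^-]\ge0$. Lemma \ref{lem:track} with $w=v$ yields $v'\in\X_q$ between $\psi^-$ and $\psi^+$. Hence $\|v'-v\|\le C\delta$.
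\end{proof}

\begin{Lem}[Ripples]\label{lem:ripple}
Let $q>0$ and $v\in\X_q$. Let $D$ be an open ball, let $d,\delta>0$, and put
\[E=\{x\in D:\dist(m(x)+Lv(x),Z(x,v(x)))>d\}.\]
There is $v'\in\X_0$ with $\|v'-v\|\le\delta$ and
\[\int_D\sum_{k=1}^K(L_kv'-L_kv)^2\,dx\ \ge\ 8^{-K-1}d^2|E| .\]
\end{Lem}

\begin{proof}
The set $E$ is measurable because the graph of $Z$ is closed. We may assume that $|E|>0$.

\emph{Step 1: uniform room.} By \eqref{eq:dich}, $h^-[v]<0<h^+[v]$ almost everywhere on $E$. On a level set of $v$ we have $Lv=0$ almost everywhere. So Lemma \ref{lem:h}(c) gives $\lo<v<\hi$ almost everywhere on $E$.

Let $P_z$ be the second-order Taylor polynomial of $v$ at $z$. By Lemma \ref{lem:h}(e), (F3) and Egorov's theorem, there are a compact set $E'\subset E$ with $|E'|\ge|E|/2$, a number $\gamma>0$, and a function $\omega(R)\to0$ as $R\to0$, such that every $z\in E'$ satisfies:
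\begin{enumerate}
\item[(1)] $\lo+\gamma\le v(z)\le\hi-\gamma$ and $|Dv(z)|+|D^2v(z)|\le1/\gamma$;
\item[(2)] $|v-P_z|\le\omega(R)R^2$ on $B_R(z)$ for small $R$;
\item[(3)] for some $\eta\in[0,1]^K$ with $\max_k\eta_k=1$, we have $h^-\le-\gamma$ and $h^+\ge\gamma$ at all points $(z,v(z),m(z)+Lv(z)+\tau\eta)$ with $|\tau|\le d$.
\end{enumerate}
For fixed $\gamma$, condition (3) is a closed condition on $(z,v(z),Lv(z))$, so it defines a measurable set. Decrease $q$, keeping it positive, until $q\sup(h^+-h^-)\le\gamma/4$. We still have $v\in\X_q$.

\emph{Step 2: the target.} For small $R$, choose a maximal family of disjoint balls $B_R(z_i)$ with centers in $E'$. These lie in $D$, and the doubled balls cover $E'$. Hence
\begin{equation}\label{eq:cover}
\sum_i|B_{R/4}(z_i)|\ge8^{-K}|E|/2 .
\end{equation}
Let $\eta^i$ be the vector from (3) at $z_i$, put $\xi^i_k=\sqrt{\eta^i_k}$, and define
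\[w_i(x)=P_{z_i}(x)+d\lambda^{-2}\cos(\lambda\,\xi^i\!\cdot x).\]
Then
\begin{equation}\label{eq:wave}
Lw_i=LP_{z_i}-d\,\eta^i\cos(\lambda\,\xi^i\!\cdot x)+O(1/\lambda).
\end{equation}
By (1), $P_{z_i}=v(z_i)+O(R)$ and $LP_{z_i}=Lv(z_i)+O(R)$ on $B_R(z_i)$, uniformly in $i$. Put $\delta_R=(\omega(R)+R)R^2$. For small $R$ and all sufficiently large $\lambda$, we therefore have on $B_R(z_i)$
\begin{equation}\label{eq:strict}
w_i\in J,\qquad|w_i-v|\le\delta_R,\qquad h_q[w_i]\le-\gamma/2,\qquad h_{1-q}[w_i]\ge\gamma/2 .
\end{equation}
Take Lipschitz cutoffs $\chi_i$ with values in $[0,1]$, equal to $1$ on $B_{R/2}(z_i)$ and to $0$ outside $B_R(z_i)$. Put $w=v+\sum_i\chi_i(w_i-v)$. This function is Lipschitz, takes values in $J$, and satisfies $\|w-v\|\le\delta_R$.

Let $v'$ be given by Lemma \ref{lem:track}. Part (b) of that lemma applies with $\psi=v\pm\delta_R$. So $\|v'-v\|\le\delta_R$ and $\|v'-w\|\le2\delta_R$.

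\emph{Step 3: $v'=w_i$ on $B_{R/4}(z_i)$.} Suppose that $v'(x_0)>w_i(x_0)$ at a point $x_0$ of this ball. Put $c_R=32\delta_R/R^2$, which tends to $0$ with $R$. On the closed ball of radius $R/4$ about $x_0$ we have $w=w_i$. The function $v'-w_i-c_R|x-x_0|^2$ is positive at $x_0$ and nonpositive on the boundary of that ball. So it has a positive interior maximum at some $x_1$, where $v'>w$.

Apply Lemma \ref{lem:track}(a) at $x_1$. Since $h_q$ is nonincreasing in $u$ and Lipschitz in $y$, \eqref{eq:strict} gives
\[0\le h_q\bigl(x_1,v'(x_1),(m+Lw_i+c_RL|\cdot-x_0|^2)(x_1)\bigr)\le-\gamma/2+Cc_R .\]
This is false for small $R$, whatever the value of $\lambda$. The case $v'(x_0)<w_i(x_0)$ is excluded in the same way, using $h_{1-q}$.

\emph{Step 4: the estimate.} Fix such an $R$ with $\delta_R\le\delta$, and let $\lambda\to\infty$. The cosine in \eqref{eq:wave} tends weakly to $0$, and its square tends weakly to $\frac12$. The function $LP_{z_i}-Lv$ is square integrable on the ball and does not depend on $\lambda$. By Step 3,
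\[\liminf_{\lambda\to\infty}\int_{B_{R/4}(z_i)}\sum_k(L_kv'-L_kv)^2\,dx\ \ge\ \tfrac12d^2|B_{R/4}(z_i)| .\]
Sum over the finitely many $i$, use \eqref{eq:cover}, and take $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Propositions \ref{prop:exist} and \ref{prop:set}]
The set $\X_0$ is a complete metric space in the uniform norm. It is nonempty by Lemma \ref{lem:track}. It contains every well-behaved payoff, by \eqref{eq:incl} and $Z\subset A\cap B$.

For a ball $D$, consider the map $v\mapsto Lv$ from $\X_0$ to $L^2(D;\R^K)$. If $\varphi_n$ is a sequence of standard mollifiers, this map is the pointwise limit of the continuous maps $v\mapsto L(v*\varphi_n)$. By (F5) and Baire's theorem, there is a dense $G_\delta$ subset of $\X_0$ at whose points the map is continuous for every ball $D=B_\ell(0)$, $\ell=1,2,\dots$. Let $v$ belong to this subset. By Lemma \ref{lem:verify}, it remains only to show that $v$ satisfies \eqref{eq:incl}.

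By Lemma \ref{lem:dense}, choose $v_n\in\X_{q_n}$ with $q_n>0$ and $v_n\to v$ uniformly. Fix $D=B_\ell(0)$ and $d>0$. Let $E_n$ and $v_n'$ be given by Lemma \ref{lem:ripple} for $v_n$, with $\delta=1/n$. Both $v_n$ and $v_n'$ tend to $v$ in $\X_0$. By continuity at $v$, both $Lv_n$ and $Lv_n'$ tend to $Lv$ in $L^2(D)$. Hence $|E_n|\to0$.

Since $d$ was arbitrary, $\dist(m+Lv_n,Z(x,v_n))\to0$ in measure on $D$. Along a subsequence, this convergence and $Lv_n\to Lv$ both hold almost everywhere. The graph of $Z$ is closed, so $m+Lv\in Z(x,v)$ almost everywhere on $D$. As $\ell$ was arbitrary, \eqref{eq:incl} holds.
\end{proof}

\subsection{Proofs for Section \ref{sec:welfare}}
We use the standard fact that the planners' values are the bounded viscosity solutions of their Bellman equations (Fleming and Soner 2006):
\begin{equation}\label{eq:plan}
V=\max_kG_k(x,m+LV),\qquad U_c=\max_k\{m^*-c(m^*-m_k)+NL_kU_c\}.
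\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:best}]
1. With no safe arm, the best witnesses described above give $A=\{\overline G\ge u\}$ and $B=\{\underline G\le u\}$. Adding $\tau\one$ to $y$ raises both $\overline G$ and $\underline G$ by $(N+K\eps)\tau$. Therefore
\[h^+=\frac{\overline G-u}{N+K\eps},\qquad h^-=\frac{\underline G-u}{N+K\eps}.\]
So (F1) applies to each $h_q$, and $h_q[v]=0$ has a unique bounded solution $v_q$. It takes values in $J$ by Lemma \ref{lem:h}(c), so it lies in $\X_0$. We have $v_1=\overline v$ and $v_0=\underline v$.

By comparison, every element of $\X_0$ lies between $v_0$ and $v_1$. Comparison and the bound on $h^+-h^-$ also give $\|v_q-v_{q'}\|\le C|q-q'|$. Thus the values $v_q(x)$ fill $[\underline v(x),\overline v(x)]$. Now apply Proposition \ref{prop:set}.

2. Let $k$ maximize $G_k(x,y)$ over all arms. For every $j$ we then have $N(y_j-y_k)\le(N-1)(m_j-m_k)$, so $(y_j-y_k)^+\le(1-1/N)\Delta$. It follows that
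\[\overline G\ \ge\ \max_kG_k-e,\qquad e=\eps(K-1)(1-1/N)\Delta .\]
By \eqref{eq:plan}, $V-e$ is a subsolution of the equation for $\overline v$. Hence $\overline v\ge V-e$. Proposition \ref{prop:set} provides an equilibrium payoff within $\eps(K-1)\Delta/N$ of $\overline v$, which proves the bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
1. Write $y=m+b$. As $\eps\to0$, locally uniformly in $(x,b)$,
\begin{gather*}
\overline G\to\max_k\{m_k+Nb_k\},\\
\underline G\to Ny^*-(N-1)m^*=\max_k\{m^*-N(m^*-m_k)+Nb_k\}.
\end{gather*}
These are the operators in \eqref{eq:plan} for $c=1$ and $c=N$. The functions $\overline v$ and $\underline v$ take values in $J$ for every $\eps$. Their half-relaxed limits are therefore bounded subsolutions and supersolutions of the limit equations. Comparison in (F1) gives locally uniform convergence to $U_1$ and $U_N$.

2. Let $U_c^0$ be the planner's value when $m_1$ is replaced by the constant $s$. This changes her flow payoff by at most $(2c-1)\zeta$, so $\|U_c-U^0_c\|\le(2c-1)\zeta$. Because the arms are independent, $U^0_c$ is a function of $x_2$ alone and does not depend on $\zeta$.

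The function $U^0_1$ is the team value of Bolton and Harris (1999), whose cutoff lies strictly below the myopic one. So there is an interval of beliefs on which $m_2<s<U^0_1$, the function $U^0_1$ is smooth, and $U^0_1=m_2+NL_2U^0_1$. On this interval, the right-hand side of the equation for $U^0_N$, evaluated at $U^0_1$, equals
\[\max\{s,\ U^0_1-(N-1)(s-m_2)\}<U^0_1 .\]
Hence $U^0_N\ne U^0_1$, and so $U_N\ne U_1$ for small $\zeta$. By part 1, there is a state $x$ with $\underline v(x)<\overline v(x)$ for all small $\eps$. By Proposition \ref{prop:best}, equilibrium payoffs at $x$ are dense in this nondegenerate interval.
\end{proof}
\end{document}
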